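\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Multi-kinks with degenerate vacua]{Construction and classification of multi-kinks for scalar fields with degenerate vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
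We study the scalar field equation
\[
\partial_t^2\phi-\partial_x^2\phi+U'(\phi)=0,\quad (t,x)\in\R\times\R,
\]
for any smooth potential $U\ge0$ whose zeros have finite order. The zeros may be degenerate, as in the $\phi^8$ model, in which case the kinks have algebraic tails. Given a chain of kinks and asymptotic trajectories $x=v_kt+y_k$ with distinct velocities, we prove that exactly one solution converges to the corresponding superposition as $t\to+\infty$. No rate of convergence is assumed. More generally, every pure multi-kink whose positions are $v_kt+o(\log t)$ is one of these solutions.

The proof rests on an energy inequality with an optimal constant, a virial identity which turns information on the trajectories into decay, and a nonlinear self-similar description of the field between the kinks.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
We consider real-valued solutions of
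\begin{equation}\label{eq}
\Box\phi+U'(\phi)=0,\qquad \Box=\partial_t^2-\partial_x^2,\quad (t,x)\in\R\times\R .
\end{equation}
Throughout, $U\in C^\infty(\R)$, $U\geq0$, and the zeros of $U$, called \emph{vacua}, have finite order. Every non-zero real-analytic $U\ge0$ is admissible. The standard example with a degenerate vacuum is the $\phi^8$ model $U(\phi)=\frac12\phi^4(1-\phi^2)^2$, see \cite{Lo,Man}.

The densities
\[
e=\tfrac12(\phi_t^2+\phi_x^2)+U(\phi),\quad p=-\phi_t\phi_x,\quad q=\tfrac12(\phi_t^2+\phi_x^2)-U(\phi)
\]
satisfy
\begin{equation}\label{cons}
\partial_te+\partial_xp=0,\qquad \partial_tp+\partial_xq=0 .
\end{equation}
By a solution we mean $(\phi,\phi_t)\in C(\R;H^1_{\rm loc}\times L^2_{\rm loc})$ with finite energy $E(\phi)=\int e$. In this class, global well-posedness and finite speed of propagation follow from d'Alembert's formula and \eqref{cons}.

\medskip

Fix $K\ge2$ and vacua $\omega_0,\dots,\omega_K$ such that $\omega_{k-1}\ne\omega_k$ and $U>0$ strictly between $\omega_{k-1}$ and $\omega_k$. Let $2m_j$ be the order of $\omega_j$. We call $\omega_j$ \emph{degenerate} if $m_j\ge2$, and then we set $\alpha_j=1/(m_j-1)$. The \emph{kink} $H_k$ is the monotone solution of
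\[
H_k''=U'(H_k),\quad H_k(-\infty)=\omega_{k-1},\quad H_k(+\infty)=\omega_k,\quad \int rH_k'(r)^2\,dr=0 .
\]
It approaches a non-degenerate vacuum exponentially, and a degenerate one like $|r|^{-\alpha_j}$. Let $M_k=\int (H_k')^2$. Fix velocities
\[
-1<v_1<\dots<v_K<1,\qquad \gamma_k=(1-v_k^2)^{-1/2}.
\]
Then $H_k(\gamma_k(x-v_kt))$ is a solution of \eqref{eq} with energy $\gamma_kM_k$.

\begin{definition}\label{def}
A solution $\phi$ is a \emph{pure multi-kink} with positions $X_1(t),\dots,X_K(t)$ if $X_k(t)/t\to v_k$, $E(\phi)=\sum_k\gamma_kM_k$, and for each $k$, as $t\to+\infty$,
\[
(\phi,\phi_t)(t,X_k(t)+\cdot)\to\big(H_k(\gamma_k\,\cdot),\,-\gamma_kv_kH_k'(\gamma_k\,\cdot)\big)\quad\text{in }H^1_{\rm loc}\times L^2_{\rm loc}.
\]
\end{definition}
Thus all the energy is eventually carried by the kinks.

\medskip

For non-degenerate vacua, Chen and Jendrej \cite{CJ} constructed multi-kinks with distinct velocities, and described those which converge exponentially fast as a manifold of dimension $2K$. This is the closest earlier work. It follows constructions of multi-solitons for other equations, among them \cite{CM,Ma,MM1,Me}. Kinks with equal limiting velocities are studied in \cite{JKL,JL}, again for non-degenerate vacua.

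For degenerate vacua, to our knowledge, neither existence nor uniqueness was known. The available results are formal or numerical. Manton \cite{Man} computed the force between two slowly moving long-range kinks. Christov et al.\ \cite{Ch} observed that the sum of two such kinks is so inaccurate that it can give the wrong sign for this force.

\medskip

Our first result is the existence of multi-kinks for all the above potentials.

\begin{theorem}[Existence of multi-kinks]\label{th:1}
For any $\mathbf y=(y_1,\dots,y_K)\in\R^K$, there exists a pure multi-kink $\phi_{\mathbf y}$ with positions $X_k(t)=v_kt+y_k$. If $1\le j\le K-1$ and $\omega_j$ is degenerate, then for $v_j<v<v_{j+1}$,
\begin{equation}\label{ss}
\lim_{t\to+\infty}t^{\alpha_j}\big(\phi_{\mathbf y}(t,vt)-\omega_j\big)=(1-v^2)^{-\alpha_j/2}\,G_j(\artanh v),
\end{equation}
where $G_j$ is the solution of the nonlinear equation \eqref{G} given by Lemma \ref{le:G}.
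\end{theorem}

Our second result is their classification.

\begin{theorem}[Classification of multi-kinks]\label{th:2}
Let $\phi$ be a pure multi-kink such that, for all $k$,
\begin{equation}\label{hyp}
X_k(t)-v_kt=o(\log t)\quad\text{as }t\to+\infty .
\end{equation}
Then the limits $y_k=\lim_{t\to+\infty}(X_k(t)-v_kt)$ exist and $\phi\equiv\phi_{\mathbf y}$. In particular, $\phi_{\mathbf y}$ is the only pure multi-kink with positions $v_kt+y_k$.
\end{theorem}

\begin{remark}
The profile in \eqref{ss} is not the sum of the two neighbouring tails. At distance $t$ from the kinks, the three terms of \eqref{eq} have the same size, so the interaction is nonlinear at leading order.
\end{remark}

\begin{remark}
Uniqueness without a rate was proved by Martel \cite{Ma} for generalized KdV equations, using monotonicity properties of these equations. The results of \cite{CF} for nonlinear Schr\"odinger equations assume a polynomial rate. The classification of Martel and Merle \cite{MM2} for the 5D energy-critical wave equation assumes a rate $t^{-\frac12-\delta}$. The threshold $t^{-\frac12}$ also appears here. We reach it from \eqref{hyp} by a virial identity, and cross it by an energy inequality with no loss in the constant.
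\end{remark}

\begin{remark}
We do not know whether \eqref{hyp} can be removed. Heuristically, a massless wave trapped between two receding kinks loses its energy by the Doppler effect and pushes the kinks by an unbounded amount. We therefore expect that some condition on the positions is necessary, but we do not prove it.
\end{remark}

\subsection{Organisation of the article}
Section \ref{S2} contains notation and the self-similar profile.

In Section \ref{S3}, we construct an approximate multi-kink $\Phi$. We alternate elliptic corrections near the kinks and hyperbolic corrections away from them, a scheme used for blow-up in \cite{KST}.

In Section \ref{S4}, we derive a first decay estimate from \eqref{hyp}. We use Bogomolny's inequality \cite{Bo} and the functional $\int(e-\chi p)$, where $\chi$ is a piecewise affine function interpolating the velocities. This type of functional is due to Martel and Merle \cite{MM1}.

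In Section \ref{S5}, we estimate the corresponding relative energy around $\Phi$, in the sense of \cite{Da}. The estimate is nonlinear, because a priori the error is much larger than the tails of the kinks.

Theorem \ref{th:1} is proved in Section \ref{S6} by the compactness argument of \cite{Ma,Me}. Theorem \ref{th:2} is proved in Section \ref{S7}. As in \cite{MM2}, we first improve the decay with respect to an approximate solution and then compare two exact solutions.

\section{Preliminaries}\label{S2}
\subsection{Notation}
Set
\[
m=\max(2,m_0,\dots,m_K),\quad \alpha=\frac1{m-1},\quad \delta=\frac\alpha2,\quad \bar v=\max_k|v_k| .
\]
For degenerate $\omega_j$, we have $\alpha\le\alpha_j\le1$, $(2m_j-2)\alpha_j=2$, and
\[
U'(\omega_j+z)=c_jz^{2m_j-1}+O(z^{2m_j}),\qquad c_j>0 .
\]
Let $W(z)=\int_0^z\sqrt{2U}$. This function is increasing, and $M_k=|W(\omega_k)-W(\omega_{k-1})|$. Note that $|\partial_xW(\phi)|\le e$ and
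\begin{equation}\label{bog}
e-v_kp=\tfrac12(\phi_t+v_k\phi_x)^2+\tfrac12\gamma_k^{-2}\phi_x^2+U(\phi)\ge\gamma_k^{-1}|\partial_xW(\phi)| .
\end{equation}
We fix a smooth even function $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ on $[-1,1]$, $\zeta=0$ outside $[-2,2]$, and $|\zeta'|\lesssim(1-\zeta)^{3/4}$.

All estimates are for large $t$. Energy identities are justified by regularization, and differential inequalities hold in the sense of distributions.

\subsection{Properties of the kinks}
Let $H$ be one of the kinks. If $H$ tends to a non-degenerate vacuum at one end, then $|H'|\asymp e^{-c|r|}$ there, and higher derivatives are $O(e^{-c|r|})$. If $H$ tends to a degenerate vacuum $\omega_j$, integration of $|H'|=\sqrt{2U(H)}$ gives, for $l\ge0$ and $|r|\ge1$ on that side,
\begin{equation}\label{tail}
\big|\partial_r^l\big(H-\omega_j-h|r|^{-\alpha_j}\big)\big|\lesssim|r|^{-\alpha_j-\delta-l},\qquad c_jh^{2m_j-2}=\alpha_j(1+\alpha_j).
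\end{equation}
In particular, $h|r|^{-\alpha_j}$ solves $z''=c_jz^{2m_j-1}$, and
\begin{equation}\label{hardy}
(2m_j-1)c_jh^{2m_j-2}=(1+\alpha_j)(2+\alpha_j)>2 .
\end{equation}

\begin{lemma}\label{le:co}
Let $\vartheta\ge0$ be a non-zero test function. For every large $\rho_1$, there is $c>0$ such that
\[
\int_{-\rho_1}^{\rho_1}\big((g')^2+U''(H)g^2\big)\ge c\|g\|_{H^1(-\rho_1,\rho_1)}^2\quad\text{whenever }\int g\vartheta=0 .
\]
\end{lemma}
\begin{proof}
By Rellich's theorem, it suffices to prove that the form is positive definite. Take $\rho$ such that $U''(H)\ge0$ for $|r|\ge\rho$. If positivity fails along a sequence $\rho_1\to\infty$, normalize the corresponding functions in $L^2(-\rho,\rho)$ and pass to the limit. We obtain $g\ne0$ with $g'\in L^2(\R)$, $\int g\vartheta=0$ and $\int((g')^2+U''(H)g^2)\le0$.

For compactly supported $g$, this integral equals $\int(H')^2((g/H')')^2$. By truncation, Hardy's inequality and Fatou's lemma, our $g$ is a multiple of $H'$. This contradicts $\int H'\vartheta\ne0$.
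\end{proof}

\subsection{The self-similar profile}
Let $I$ be a bounded open interval and $d(\sigma)$ the distance from $\sigma$ to $\partial I$.

\begin{lemma}\label{le:A}
Let $V\ge0$ be continuous on $I$, with $d^2V$ tending to a limit larger than $2$ at both ends. Set $\cA=-\partial_\sigma^2+V$. If $1\le\beta\le2$, $F$ is continuous and $|F|\le d^{\beta-2}$, then $\cA u=F$ has a unique bounded solution, and $|u|\lesssim d^\beta$.
\end{lemma}
\begin{proof}
Near the ends, $\cA d^{\,b}\gtrsim d^{\,b-2}$ for all $b\in[-1,2]$. Extend $d^\beta$ from the ends to a smooth positive function on $I$, and add a large multiple of a concave parabola vanishing on $\partial I$. A multiple of the result is a bounded supersolution. Exhausting $I$ gives a bounded solution.

Any bounded solution is dominated near the ends by $Cd^\beta+\epsilon d^{-1}$ for all $\epsilon>0$. This gives the estimate. Uniqueness then follows from the maximum principle.
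\end{proof}

Let $1\le j\le K-1$ with $\omega_j$ degenerate. Set $\sigma_k=\artanh v_k$ and $I=(\sigma_j,\sigma_{j+1})$. Let $h^-$ and $h^+$ be the coefficients in \eqref{tail} of $H_j$ at $+\infty$ and of $H_{j+1}$ at $-\infty$. Let $\pi_j(\sigma)$ be smooth, equal to $0$ near $\sigma_j$ and to $1$ near $\sigma_{j+1}$, and set
\[
g_j=(1-\pi_j)\,h^-\sinh(\sigma-\sigma_j)^{-\alpha_j}+\pi_j\,h^+\sinh(\sigma_{j+1}-\sigma)^{-\alpha_j}.
\]

\begin{lemma}\label{le:G}
There exists a solution $G_j\in C^\infty(I)$ of
\begin{equation}\label{G}
-G_j''+\alpha_j^2G_j+c_jG_j^{2m_j-1}=0
\end{equation}
such that $|\partial_\sigma^l(G_j-g_j)|\lesssim d^{2-l}$ for all $l\ge0$.
\end{lemma}
\begin{proof}
By \eqref{tail}, $g_j$ solves \eqref{G} near both ends. Hence $u=G_j-g_j$ must satisfy
\[
-u''+\alpha_j^2u+c_j\big((g_j+u)^{2m_j-1}-g_j^{2m_j-1}\big)=F\in C_c^\infty(I).
\]
The constants $\pm\alpha_j^{-2}\|F\|_{L^\infty}$ are super- and subsolutions, so there is a bounded solution. By \eqref{hardy}, it solves a linear equation covered by Lemma \ref{le:A}. Thus $|u|\lesssim d^2$. Derivatives are estimated from the equation.
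\end{proof}

\section{Approximate multi-kink}\label{S3}
\subsection{Symbol classes}
Fix $\mathbf y$ and set $x_k(t)=v_kt+y_k$. The rest frame of the $k$-th kink has coordinates
\[
r_k=\gamma_k(x-x_k(t)),\qquad s_k=\gamma_k(t-v_k(x-y_k)).
\]
In these coordinates, $\Box=\partial_s^2-\partial_r^2$ and $\partial_s=\gamma_kZ_k$, where $Z_k=\partial_t+v_k\partial_x$. We work in cones $\Gamma_L=\{|x|\le Lt\}$ with $1<L<1/\bar v$, where $s_k\asymp t$.

The lines $x=x_k(t)$ cut $\Gamma_L$ into regions $D_0,\dots,D_K$, from left to right. We call $D_j$ degenerate if $\omega_j$ is, and \emph{interior} if $1\le j\le K-1$. On an interior region, let $(t_j^*,x_j^*)$ be the intersection point of its two boundary lines, and write
\[
t-t_j^*=\tau\cosh\sigma,\qquad x-x_j^*=\tau\sinh\sigma,\qquad \sigma_j<\sigma<\sigma_{j+1}.
\]
Then $\tau\asymp t$, $r_k=\tau\sinh(\sigma-\sigma_k)$ for $k=j,j+1$, and $\tau^2\Box=(\tau\partial_\tau)^2-\partial_\sigma^2$. We choose functions $\pi_j$ as above for all interior regions.

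Let $\cC_k=\{|r_k|\le2\theta_0s_k\}$. Here $\theta_0>0$ is so small that these cones are disjoint and the $\pi_j$ are constant on them. Set
\[
\varrho=1+\min_k|x-x_k(t)|,\qquad w=\varrho^{-\alpha_j}\ \text{ on a degenerate }D_j .
\]
On a non-degenerate region, a bound involving $w$ is required to hold with $w=\varrho^{-n}$ for every $n$.

We write $u\in S^{a,b}$ if $u$ is smooth and, for all $i,l\ge0$,
\[
|\partial_s^i\partial_r^lu|\lesssim t^{-a-i}\varrho^{b-l}w\ \text{ in each }\cC_k,\qquad |\partial_t^i\partial_x^lu|\lesssim t^{-a+b-i-l}w\ \text{ elsewhere}.
\]
Pointwise bounds in the proofs of this section are understood with the same bounds on derivatives.

On a degenerate region, define $\Theta_j=\tau^{-\alpha_j}G_j(\sigma)$ if $D_j$ is interior. Otherwise let $\Theta_j=h|r_k|^{-\alpha_j}$ be the tail of the adjacent kink. In both cases,
\begin{equation}\label{Theta}
\Box\Theta_j+c_j\Theta_j^{2m_j-1}=0 .
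\end{equation}

\begin{proposition}\label{pr:Phi}
There exist $L>1$ and a smooth function $\Phi$, defined on $\Gamma_L$ for large $t$, with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The error $\cR=\Box\Phi+U'(\Phi)$ satisfies $|\cR|+|\partial_x\cR|\lesssim t^{-6}$.
\item $\Phi-\omega_j\in S^{0,0}$ on $D_j$, and $\Phi(t,x_k(t)+\cdot)\to H_k(\gamma_k\,\cdot)$ in $C^\infty_{\rm loc}$.
\item On $\cC_k$, for $i\ge1$ and $l\ge0$,
\[
|Z_k\Phi|\lesssim t^{-1}\big((\varrho/t)^2+t^{-\delta}\big)w,\qquad |\partial_x^lZ_k^i\Phi|\lesssim t^{-i-\delta}\varrho^{-l}.
\]
Moreover, $|Z_1\Phi|\lesssim t^{-1-\delta}w$ on $D_0$ and $|Z_K\Phi|\lesssim t^{-1-\delta}w$ on $D_K$.
\item On a degenerate interior $D_j$, where $\varrho$ is large, $|\Phi-\omega_j-\Theta_j|\lesssim\varrho^{-\delta}w$ and
\[
|t\Phi_t+x\Phi_x+\alpha_j(\Phi-\omega_j)|\lesssim\varrho^{-\delta}w .
\]
\end{enumerate}
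\end{proposition}

\subsection{First approximation}
Set $\Phi_0=H_1(r_1)$ on $D_0$ and $\Phi_0=H_K(r_K)$ on $D_K$. On an interior $D_j$, set
\[
\Phi_0=(1-\pi_j)H_j(r_j)+\pi_jH_{j+1}(r_{j+1})+(1-\zeta(r_j))(1-\zeta(r_{j+1}))\,\tau^{-\alpha_j}(G_j-g_j),
\]
where the last term is omitted if $\omega_j$ is non-degenerate. By Lemma \ref{le:G}, this term is $O(t^{-2-\alpha_j}\varrho^2)$. Together with \eqref{tail}, this gives
\begin{equation}\label{Phi0}
\Phi_0-H_k\in S^{2,2}\ \text{ on }\cC_k,\qquad \Phi_0-\omega_j-\Theta_j\in S^{0,-\delta}\ \text{ on degenerate }D_j,
\end{equation}
the latter where all $|r_k|\ge1$. We claim that
\begin{equation}\label{R0}
\Box\Phi_0+U'(\Phi_0)\in S^{2+\delta,0}.
\end{equation}
This quantity vanishes on $D_0\cup D_K$ and is exponentially small in $t$ on non-degenerate regions. Consider a degenerate interior region. Outside the $\cC_k$, the claim follows from \eqref{Theta} and \eqref{Phi0}. For $|r_k|\le2$, it follows from the bound $O(t^{-2-\alpha_j})$ on $\Phi_0-H_k$.

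In the rest of $\cC_k$, the function $D=\Phi_0-H_k$ equals $\Theta_j-h|r_k|^{-\alpha_j}$, a difference of two solutions of \eqref{Theta}. Thus the error is
\[
D\int_0^1\Big(U''(H_k+\lambda D)-(2m_j-1)c_j\big(h|r_k|^{-\alpha_j}+\lambda D\big)^{2m_j-2}\Big)d\lambda .
\]
It is bounded by $|D|\varrho^{-2-\delta}\lesssim t^{-2-\alpha_j}\varrho^{-\delta}\lesssim t^{-2-\delta}w$. This proves \eqref{R0}.

\subsection{Non homogeneous linearized equation}
We say that a pair $(u,\mathbf z)$, with $\mathbf z=(z_1(s),\dots,z_K(s))$, has \emph{order} $a$ if $u\in S^{2+a,2}$ and $|z_k^{(i)}(s)|\lesssim s^{-a-i}$ for all $i$. Set $\zeta^k=\zeta(r_k/(\theta_0s_k))$ and
\[
\mathcal P(u,\mathbf z)=\Box u+U''(\Phi_0)u-\sum_kz_k''(s_k)\,\zeta^kH_k'(r_k).
\]

\begin{lemma}\label{le:lin}
Let $a\ge\delta$, $f\in S^{2+a,0}$ on $\Gamma_L$, and $1<L'<L$. There is a pair $(u,\mathbf z)$ of order $a$ such that $\mathcal P(u,\mathbf z)-f\in S^{2+a+\delta/2,0}$ on $\Gamma_{L'}$.
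\end{lemma}
\begin{proof}
Write $f=\sum_kf_k+f_{\rm out}$ with $f_k=\zeta(r_k/\sqrt{s_k})f$. On non-degenerate regions, $f_{\rm out}$ belongs to every class and can be ignored.

\emph{Inner problem.} Drop the index $k$ on $H,M,z,r,s$. Define $z$ by $Mz''=-\int f_kH'\,dr$ and $z(+\infty)=0$. It satisfies the required bounds. The function $g=f_k+z''H'$ is orthogonal to $H'$, and
\[
|g|\lesssim t^{-2-a}(\sqrt t/\varrho)^nw\quad\text{for }n=0,1 .
\]
The function
\[
u_k=-H'(r)\int_0^r\frac1{H'(r')^2}\int_{-\infty}^{r'}gH'\,dr''\,dr'
\]
solves $-\partial_r^2u_k+U''(H)u_k=g$. For $r'>0$, replace $\int_{-\infty}^{r'}$ by $-\int_{r'}^{\infty}$. The asymptotics of $H'$ then give
\[
|u_k|\lesssim t^{-2-a}(\sqrt t/\varrho)^n\varrho^2w\quad\text{for }n=0,1 .
\]
The case $n=0$ shows that $\zeta^ku_k\in S^{2+a,2}$. Moreover,
\[
(\Box+U''(\Phi_0))(\zeta^ku_k)-\zeta^kg=\zeta^k\partial_s^2u_k+[\Box,\zeta^k]u_k+(U''(\Phi_0)-U''(H))\zeta^ku_k .
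\]
By \eqref{Phi0}, $U''(\Phi_0)-U''(H)=O(t^{-2})$. Using the case $n=1$, each term on the right is $O(t^{-5/2-a}w)$, which is acceptable.

\emph{Outer model problem.} Fix a degenerate $D_j$ and let
\[
P=\Box+(2m_j-1)c_j\Theta_j^{2m_j-2}.
\]
Let $r$ be the distance $|r_k|$ to the nearest line and $d\asymp r/t$. In this step, $\partial_r$ costs a factor $r^{-1}$. We claim that there is a linear right inverse of $P$ such that, for $c>0$ and $1\le\beta\le2$,
\begin{equation}\label{model}
|f|\lesssim t^{-c-2}d^{\beta-2}\quad\Longrightarrow\quad|P^{-1}f|\lesssim t^{-c}d^\beta .
\end{equation}

Suppose first that $D_j$ is interior. With $\lambda=\log\tau$, we have $\tau^2P=\partial_\lambda^2+\cA$, where $\cA$ is as in Lemma \ref{le:A}. Let $u^1=\cA^{-1}(\tau^2f)$. All its $\lambda$-derivatives are $O(e^{-c\lambda}d^\beta)$. Using the Friedrichs extension of $\cA$, set
\[
u^2(\lambda)=-\int_\lambda^\infty\frac{\sin((\lambda'-\lambda)\sqrt\cA)}{\sqrt\cA}\,\partial_\lambda^2u^1(\lambda')\,d\lambda' .
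\]
Then $P(u^1+u^2)=f$. All $\lambda$-derivatives of $u^2$ are $O(e^{-c\lambda})$ in $H_0^1(I)\subset L^\infty$. Since $\cA u^2=-\partial_\lambda^2(u^1+u^2)$, Lemma \ref{le:A} improves this to $O(e^{-c\lambda}d^2)$. The $\sigma$-derivatives are estimated from the equation. This proves \eqref{model}.

Suppose now that $j=0$ or $j=K$. We cut off $f$ by a function of $x/t$ equal to $1$ on $\Gamma_{L'}$, so that $f$ is supported in $r\le Cs$. Here $P=\partial_s^2+\cA$ with $\cA=-\partial_r^2+(1+\alpha_j)(2+\alpha_j)r^{-2}$ on $(0,\infty)$. Take
\[
u^1=\frac1{3+2\alpha_j}\Big(r^{2+\alpha_j}\int_r^\infty\rho^{-1-\alpha_j}f\,d\rho+r^{-1-\alpha_j}\int_0^r\rho^{2+\alpha_j}f\,d\rho\Big).
\]
Then $\cA u^1=f$ and $|\partial_s^iu^1|\lesssim s^{-c-i}\min(d^\beta,d^{-1-\alpha_j})$. In particular, $\|\partial_s^{i+2}u^1\|_{L^2}\lesssim s^{-c-3/2-i}$.

Define $u^2$ as above, with $s$ in place of $\lambda$. Then $\|\partial_r\partial_s^iu^2\|_{L^2}\lesssim s^{-c-1/2-i}$, and hence $|\partial_s^iu^2|\lesssim s^{-c-i}d^{1/2}$. On $0<r<Cs$ we obtain $|\cA\partial_s^iu^2|\lesssim s^{-c-2-i}$. Since $\cA r^2$ is a positive constant, the maximum principle gives $|\partial_s^iu^2|\lesssim s^{-c-i}d^2$ there. This proves \eqref{model} again.

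\emph{Outer correction.} As $f_{\rm out}$ is supported in $\varrho\gtrsim\sqrt t$, we may apply \eqref{model} with $(c,\beta)=(a+\alpha_j,2-\alpha_j)$ and with $(c,\beta)=(a+\alpha_j/2,2)$. For $r\ge1$, this gives
\begin{equation}\label{uout}
|P^{-1}f_{\rm out}|\lesssim t^{-2-a}\varrho^2w\,\min\big(1,(\varrho/\sqrt t)^{\alpha_j}\big).
\end{equation}
We use $\prod_k(1-\zeta(r_k))\,P^{-1}f_{\rm out}$ as the correction on $D_j$. It belongs to $S^{2+a,2}$. The commutator with the cut-off is supported where $\varrho\lesssim1$ and is $O(t^{-2-a-\delta})$. By \eqref{Phi0}, the potential of $P$ differs from $U''(\Phi_0)$ by $O(\varrho^{-2-\delta})$. Since the minimum in \eqref{uout} is at most $(\varrho/\sqrt t)^\delta$, the resulting error is $O(t^{-2-a-\delta/2}w)$.

Adding the inner and outer corrections proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{pr:Phi}}
Let $(u,\mathbf z)$ have order $\delta$. Let $\mathcal S_{\mathbf z}$ be the map $(s,r)\mapsto(s,r-z_k(s)\zeta^k)$ on each $\cC_k$, and the identity elsewhere. It is a diffeomorphism for large $t$. Set $\Phi=(\Phi_0+u)\circ\mathcal S_{\mathbf z}$ and
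\[
\cN(u,\mathbf z)=(\Box\Phi+U'(\Phi))\circ\mathcal S_{\mathbf z}^{-1}=\Box_{\mathbf z}(\Phi_0+u)+U'(\Phi_0+u).
\]
Where $\zeta^k=1$, we have
\[
\Box_{\mathbf z}=\Box-z_k''\partial_r-2z_k'\partial_s\partial_r+(z_k')^2\partial_r^2 .
\]
In the transition zone of $\zeta^k$, where $\varrho\asymp t$, the coefficient of a derivative of order $l\in\{1,2\}$ in $\Box_{\mathbf z}-\Box$ is $O(t^{l-3-\delta})$. It changes by $O(t^{l-3-a})$ if $\mathbf z$ is changed by a term of order $a$.

Let $(\tilde u,\tilde{\mathbf z})$ have order $a\ge\delta$. We claim that
\begin{equation}\label{linz}
\cN(u+\tilde u,\mathbf z+\tilde{\mathbf z})-\cN(u,\mathbf z)-\mathcal P(\tilde u,\tilde{\mathbf z})\in S^{2+a+\delta,0}.
\end{equation}
There are three contributions.
\begin{itemize}
\item The nonlinear remainder is rapidly decaying in $\varrho$ and $O(t^{-4-a-\delta})$ on non-degenerate regions. On degenerate ones, it is bounded by
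\[
w^{2m_j-3}(|u|+|\tilde u|)|\tilde u|\lesssim t^{-4-a-\delta}\varrho^2w .
\]
\item The term $(\Box_{\mathbf z+\tilde{\mathbf z}}-\Box)\tilde u$ is $O(t^{-3-a-\delta}w)$.
\item By \eqref{Phi0}, $\Phi_0+u-H_k\in S^{2,2}$ on $\cC_k$. Hence $(\Box_{\mathbf z+\tilde{\mathbf z}}-\Box_{\mathbf z})(\Phi_0+u)$ equals $-\tilde z_k''\zeta^kH_k'$ up to $O(t^{-3-a}w)$ and up to the term $(2z_k'+\tilde z_k')\tilde z_k'\partial_r^2(\Phi_0+u)=O(t^{-2-a-\delta}w)$.
\end{itemize}
This proves \eqref{linz}.

Start from $(u,\mathbf z)=(0,0)$ and \eqref{R0}. Applying Lemma \ref{le:lin} to $f=-\cN(u,\mathbf z)$ and using \eqref{linz}, we gain a factor $t^{-\delta/2}$ at the cost of slightly decreasing $L$. After finitely many steps, we obtain a pair of order $\delta$ with $\cN(u,\mathbf z)\in S^{6,0}$. This gives (i).

Properties (ii) and (iv) follow from \eqref{Phi0}, since $\Phi-\Phi_0\in S^{\delta,0}$ and $\tau\partial_\tau\Theta_j=-\alpha_j\Theta_j$. For (iii), note that on $\cC_k$ we have $\partial_s\Phi\in S^{3,2}+S^{1+\delta,-1}$ and $(\varrho/t)^2w\lesssim t^{-\delta}$. On $D_0$ and $D_K$, we have $\partial_s\Phi_0=0$. \qed

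\section{Pre-classification of multi-kinks}\label{S4}
Let $\phi$ be a pure multi-kink. By Definition \ref{def},
\begin{equation}\label{noen}
\lim_{\rho\to\infty}\limsup_{t\to+\infty}\int_{\min_k|x-X_k(t)|\ge\rho}e=0 .
\end{equation}
Since $|\partial_xW(\phi)|\le e$, it follows that for $\rho$ and $t$ large, $\phi$ is uniformly close to $\omega_j$ on the $j$-th component of this set. Fix such a value $\rho=\rho_0$.

\begin{proposition}\label{pr:pre}
Assume \eqref{hyp}. Then the limits $y_k=\lim(X_k(t)-v_kt)$ exist. Moreover, let $\theta>0$ and let $\chi(t,x)$ satisfy $|\chi|\le1$ and $\chi=v_k$ for $|x-v_kt|\le\theta t$. Then
\begin{equation}\label{pre}
\int(e-\chi p)\le\sum_k\frac{M_k}{\gamma_k}+Ct^{-1-\alpha}.
\end{equation}
\end{proposition}
The rest of this section proves the proposition. Set
\[
\nu=\frac\alpha{1+2\alpha},\qquad \ell=t^{1-\nu},\qquad P_k=\{|x-v_kt|\le\ell\},
\]
so that $\ell^{-1-2\alpha}=t^{-1-\alpha}$. By \eqref{hyp}, $|X_k-v_kt|\le\ell/2$.

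\subsection{Localized Bogomolny inequality}
For $\rho_0\le\rho\le\ell/4$, set
\[
\zeta_k=\zeta\Big(\frac{x-X_k}\rho\Big),\qquad \zeta_*=\sum_k\zeta_k,\qquad b_k=\int\zeta_k(e-v_kp)-\frac{M_k}{\gamma_k}.
\]
Note that $\supp\zeta_k\subset P_k$.

\begin{lemma}\label{le:bog}
For every $c_0>0$,
\[
b_k\ge-c_0\int_{P_k}(1-\zeta_k)U(\phi)-C(c_0)\rho^{-1-2\alpha}.
\]
\end{lemma}
\begin{proof}
By \eqref{bog} and integration by parts,
\[
\gamma_kb_k\ge-\int|\partial_x\zeta_k|\,|W(\phi)-W(\omega)| ,
\]
where $\omega=\omega_{k-1}$ on the left of $X_k$ and $\omega=\omega_k$ on its right. Let $\mu=\frac{m+1}{2m}\le\frac34$. Near each $\omega_j$, we have $|W(\phi)-W(\omega_j)|\lesssim U(\phi)^\mu$. So the integrand is at most $C\rho^{-1}((1-\zeta_k)U(\phi))^\mu$, on a set of length $2\rho$. We conclude by Young's inequality, since $1/(1-\mu)=2+2\alpha$.
\end{proof}

\subsection{Variation of the energy}
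Let $\chi_1(t,x)$ be continuous, equal to $v_k$ on $P_k$, constant for $x\le v_1t$ and for $x\ge v_Kt$, and affine in $x$ on the gaps between the $P_k$. Let $\Omega_1$ be the union of these gaps. On $\Omega_1$,
\[
\partial_x\chi_1=t^{-1}+O(t^{-1-\nu}),\qquad \partial_t\chi_1=-t^{-1}\chi_1+O(t^{-1-\nu}).
\]
Define
\[
F_0=\int(e-\chi_1p)-\sum_k\frac{M_k}{\gamma_k}=\sum_kb_k+\int(1-\zeta_*)(e-\chi_1p).
\]
We have $e-\chi_1p\ge U(\phi)$ and $e-\chi_1p\ge(1-\bar v)e$. Lemma \ref{le:bog} with $c_0=\frac12$ gives
\[
F_0\ge\int_{(\bigcup P_k)^c}(e-\chi_1p)+\frac12\int_{\bigcup P_k}(1-\zeta_*)(e-\chi_1p)-C\rho^{-1-2\alpha}.
\]
Set $F=F_0+C_1t^{-1-\alpha}$ with $C_1$ large. Taking first $\rho=\ell/4$ and then any admissible $\rho$, we obtain
\begin{equation}\label{Flow}
F\ge t^{-1-\alpha}+\int_{\Omega_1}(e-\chi_1p),\qquad \int(1-\zeta_*)e\lesssim F+\rho^{-1-2\alpha}.
\end{equation}
From now on, $\rho=\ell/4$ unless stated otherwise, and $\cT=\int(1-\zeta_*)e\lesssim F$.

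By \eqref{cons} and $q\le e$,
\[
F_0'=-\int(p\,\partial_t\chi_1+q\,\partial_x\chi_1)\ge-\frac{1+Ct^{-\nu}}t\int_{\Omega_1}(e-\chi_1p).
\]
Hence $(tF)'\ge-Ct^{-1-\nu}(tF)-Ct^{-1-\alpha}$. Since $t^{-1-\nu}$ is integrable,
\begin{equation}\label{mono}
tF(t)\lesssim t'F(t')+t^{-\alpha}\quad\text{for all }t'\ge t .
\end{equation}

\subsection{Virial identity}
Let $c_1>0$ be small. Let $\beta$ be the odd, compactly supported, Lipschitz function with $\beta'=1$ on $[-1,1]$ and $\beta'=-c_1$ for $1<|z|<1+1/c_1$. Set
\[
J_k=\int\ell\,\beta\Big(\frac{x-v_kt}\ell\Big)e\,dx,\qquad \beta_k'=\beta'\Big(\frac{x-v_kt}\ell\Big).
\]
The supports of the $\beta'_k$ are disjoint. Since $\beta(z)-z\beta'(z)=0$ on $[-1,1]$, \eqref{cons} gives
\begin{equation}\label{Jk}
J_k'=\int\beta_k'\,(p-v_ke)+O(t^{-\nu}\cT).
\end{equation}
We now use $\int e=\sum_k\gamma_kM_k$ and the identity $e-\gamma_k^2v_k(p-v_ke)=\gamma_k^2(e-v_kp)$. They yield
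\[
-\sum_k\gamma_k^2v_kJ_k'=\int g-\sum_k\gamma_kM_k+O(t^{-\nu}\cT),
\]
where
\[
g=\Big(1-\sum_k\beta_k'\Big)e+\sum_k\beta_k'\gamma_k^2(e-v_kp).
\]
For $c_1$ small, $g\ge ce$ everywhere, and $g=\gamma_k^2(e-v_kp)$ on $P_k$. Thus
\[
\int g-\sum_k\gamma_kM_k\ge\sum_k\gamma_k^2b_k+c\cT .
\]
On the other hand, $F_0\le\sum_kb_k+2\cT$. By Lemma \ref{le:bog}, $b_k\ge-c_0\cT-Ct^{-1-\alpha}$ with $c_0$ as small as we wish. Therefore, for some $c'>0$,
\begin{equation}\label{vir}
c'F\le-\sum_k\gamma_k^2v_kJ_k'+Ct^{-1-\alpha}.
\end{equation}

Next we evaluate $J_k$. The second estimate in \eqref{Flow}, used for all $\rho$, gives for any fixed $\rho_1\ge2\rho_0$,
\[
\int_{P_k\cap\{|x-X_k|\ge\rho_1\}}|x-X_k|\,e\lesssim\ell F+\rho_1^{-2\alpha}.
\]
The density $e(t,X_k+x)$ converges in $L^1_{\rm loc}$ to $\gamma_k^2H_k'(\gamma_kx)^2$, whose first moment is zero. Hence
\begin{equation}\label{Jval}
J_k=(\gamma_kM_k+o(1))(X_k-v_kt)+o(1)+O(\ell F).
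\end{equation}

\subsection{End of the proof of Proposition \ref{pr:pre}}
Let $Y(t)=\int_T^tF$ for a large $T$. By \eqref{vir}, \eqref{Jval} and \eqref{hyp},
\[
Y(t)\le o(\log t)+Ct^{1-\nu}Y'(t).
\]
Suppose that $\liminf tF(t)>0$. Then $Y\gtrsim\log t$, so $Y\lesssim t^{1-\nu}Y'$ for large $t$, and $Y\gtrsim\exp(ct^\nu)$. This is impossible because $F$ is bounded. Thus $\liminf tF(t)=0$, and \eqref{mono} yields
\[
\cT\lesssim F\lesssim t^{-1-\alpha}.
\]
Since $\chi=\chi_1$ on the $P_k$, we obtain \eqref{pre}.

Finally, let $\Pi_k=\int\zeta((x/t-v_k)/\theta)(p-v_ke)$ with $\theta>0$ small. By \eqref{cons}, $|\Pi_k'|\lesssim\cT/t\lesssim t^{-2-\alpha}$. By Definition \ref{def} and \eqref{noen}, $\Pi_k\to0$. Hence $\Pi_k=O(t^{-1-\alpha})$. By \eqref{Jk}, $J_k'=\Pi_k+O(\cT)$ is integrable, so $J_k$ converges. Since $\ell F\to0$, \eqref{Jval} shows that $X_k-v_kt$ converges. \qed

\section{Decomposition around the approximate multi-kink}\label{S5}
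Let $\Phi$, $\cR$ and $L$ be given by Proposition \ref{pr:Phi}. All norms and integrals in $x$ are now taken on $I_t=[-Lt,Lt]$. We consider $(\phi,\phi_t)$, continuous in $t$ with values in $H^1\times L^2$, such that in $\Gamma_L$
\begin{equation}\label{forced}
\Box\phi+U'(\phi)=\cR+f .
\end{equation}
Solutions of \eqref{eq} correspond to $f=-\cR$. We assume
\begin{equation}\label{small}
t\ge T_0,\qquad \|\phi(t)-\Phi(t)\|_{L^\infty}\le\epsilon_0 .
\end{equation}
A small parameter $\theta>0$ is chosen first, then $T_0$ large and $\epsilon_0$ small. Below, $o(1)$ denotes a quantity which is small with $1/T_0+\epsilon_0$ for fixed $\theta$. Constants which multiply $\theta$ do not depend on $\theta$.

\subsection{Decomposition of the solution}
Let $\chi$ be the continuous function of $x/t$ which equals $v_k$ on the \emph{plateau} $|x/t-v_k|\le\theta$, is constant outside $[v_1,v_K]$, and is affine on the gaps between the plateaus. Let $\Omega$ be the union of these gaps. On $\Omega$,
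\begin{equation}\label{chi}
t\chi_x=1+O(\theta),\qquad \chi_t=-(x/t)\chi_x,\qquad \chi=x/t+O(\theta).
\end{equation}
For $\theta$ small, the $k$-th plateau lies in $\cC_k$. For $\xi\in\R^K$ and any function $g$, set
\[
\psi_k=\zeta\big(2(x/t-v_k)/\theta\big),\qquad \Xi=\sum_k\xi_k\psi_k,\qquad g^\xi(t,x)=g(t,x-\Xi).
\]
Define
\[
\Psi=\Phi^\xi,\quad \Psi_1=(\Phi_t)^\xi,\quad \eps=\phi-\Psi,\quad \eta=\phi_t-\Psi_1 .
\]
By the implicit function theorem, there is a unique small $C^1$ function $\xi(t)$ such that
\begin{equation}\label{orth}
\int\eps(t,x)\,\zeta(x-x_k(t))\,dx=0\quad\text{for all }k .
\end{equation}
Moreover, $|\xi|+\|\eps\|_{L^\infty}\lesssim\|\phi-\Phi\|_{L^\infty}$. Set
\[
R=U(\phi)-U(\Psi)-U'(\Psi)\eps,\quad n=U'(\phi)-U'(\Psi),\quad Q=n-U''(\Psi)\eps .
\]
The equation of $(\eps,\eta)$ is
\begin{equation}\label{sys}
\eps_t=\eta+A,\qquad \eta_t=\eps_{xx}-n+B+g,
\end{equation}
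where $A=\Xi_t(\Phi_x)^\xi$, $B=\Xi_t(\Phi_{tx})^\xi$ and
\[
g=f+(\cR-\cR^\xi)+(\Psi_{xx}-(\Phi_{xx})^\xi).
\]
The last term is supported where $\varrho\asymp t$ and is $O(|\xi|t^{-3})$. Thus
\begin{equation}\label{g}
\|g\|_{L^2}\le\|f\|_{L^2}+Ct^{-5/2}|\xi| .
\end{equation}

\subsection{Coercivity of the energy}
Define
\[
h=\tfrac12\eta^2+\tfrac12\eps_x^2+\chi\eta\eps_x+R,\qquad \cE=\int h,\qquad N=\int\Big(\eta^2+\eps_x^2+\frac{\eps^2}{\varrho^2}+|R|\Big).
\]
On $D_j$, where $\varrho$ is large, both $\Psi$ and $\phi$ are close to $\omega_j$. There, Taylor's formula gives
\begin{equation}\label{Rsize}
R\asymp(|\Psi-\omega_j|+|\eps|)^{2m_j-2}\eps^2 .
\end{equation}

\begin{lemma}\label{le:coE}
We have $\cE\asymp N$, with constants independent of $\theta$, and $\cE\ge\int_\Omega h$. Moreover, $|\xi'|\lesssim N^{1/2}$ and
\begin{equation}\label{norms}
\|\phi-\Phi\|_{L^\infty}+\|\partial_{t,x}(\phi-\Phi)\|_{L^2}\lesssim|\xi|+(tN)^{1/2},\qquad \|\phi-\Phi\|_{L^2}\lesssim|\xi|+tN^{1/2}.
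\end{equation}
\end{lemma}
\begin{proof}
Write $h=\frac12(\eta+\chi\eps_x)^2+\frac12(1-\chi^2)\eps_x^2+R$ and fix $\rho_1$ large. Where all $|r_k|\ge\rho_1$, \eqref{Rsize} gives $h\asymp\eta^2+\eps_x^2+|R|$.

On $|r_k|\le\rho_1$, we have $\chi=v_k$ and $R=\frac12(U''(H_k)+o(1))\eps^2$. By Lemma \ref{le:co} and \eqref{orth}, the integral of $h$ over this interval controls the $H^1\times L^2$ norm of $(\eps,\eta)$ there. Hardy's inequality then controls $\int\eps^2/\varrho^2$. This proves the first two statements.

Differentiating \eqref{orth} and using \eqref{sys} gives the bound on $\xi'$. The estimates \eqref{norms} follow from the definition of $N$ and Proposition \ref{pr:Phi}(ii).
\end{proof}

\subsection{Variation of the relative energy}
\begin{lemma}\label{le:var}
For $\alpha\le\kappa\le2$,
\begin{equation}\label{var}
\cE'\ge-\Big(1+\frac{3\kappa}4\Big)\frac\cE t-Ct^{-2-4\kappa/3}-C\big(\|f\|_{L^2}+t^{-5/2}|\xi|\big)N^{1/2}.
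\end{equation}
For $\kappa=2$, the term $Ct^{-2-4\kappa/3}$ can be omitted.
\end{lemma}
\begin{proof}
We have
\[
R_t=n\eta+Q\Psi_1+U''(\Psi)\eps A,\qquad R_x=n\eps_x+Q\Psi_x .
\]
Together with \eqref{sys}, this gives
\[
h_t=\partial_x\mathcal J+\mathbf h_1+\mathbf h_2+\mathbf h_3+(\eta+\chi\eps_x)g,
\]
where
\begin{align*}
\mathcal J&=\eta\eps_x+\chi\big(\tfrac12\eta^2+\tfrac12\eps_x^2-R\big),\\
\mathbf h_1&=\chi_t\eta\eps_x-\chi_x\big(\tfrac12\eta^2+\tfrac12\eps_x^2-R\big),\\
\mathbf h_2&=Q\,(\Psi_1+\chi\Psi_x),\\
\mathbf h_3&=(\eta+\chi\eps_x)(B+\chi A_x)+(1-\chi^2)\eps_xA_x+U''(\Psi)\eps A .
\end{align*}
At $x=\pm Lt$, we have $R\ge0$ and
\[
h\pm\mathcal J=\tfrac12(1\pm\chi)(\eta\pm\eps_x)^2+(1\mp\chi)R\ge0 .
\]
Since $L>1$, the boundary terms in $\cE'$ are non-negative. The term containing $g$ is controlled by \eqref{g}.

\emph{Estimate of $\mathbf h_1$.} This term vanishes outside $\Omega$. On $\Omega$, \eqref{chi} gives
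\begin{equation}\label{h1}
t\,\mathbf h_1\ge-(1+C\theta)h+2R .
\end{equation}

\emph{Estimate of $\mathbf h_2$.} On a non-degenerate region, $|Q|\lesssim\eps^2$ and $|\Psi_1+\chi\Psi_x|\lesssim t^{-1-\delta}\varrho^{-2}$. The contribution is $o(1)N/t$.

Consider a degenerate $D_j$ and set $z=\Psi-\omega_j$. Then
\begin{equation}\label{Qb}
w|Q|\lesssim w(w+|\eps|)^{2m_j-3}\eps^2\lesssim\varrho^{-2}\eps^2+|R| .
\end{equation}
We claim that
\begin{equation}\label{ZPsi}
t(\Psi_1+\chi\Psi_x)=-\lambda\alpha_jz+(O(\theta)+o(1))w,
\end{equation}
where $0\le\lambda\le1$ on $\Omega$ and $\lambda=0$ elsewhere.

Outside $\Omega$, this follows from Proposition \ref{pr:Phi}(iii). On $\Omega$, we have $\Xi=0$. Let $v_k$ be the velocity nearest to $x/t$, and set $d=x/t-v_k$ and $\lambda=1-\theta/|d|$. Then $\chi-v_k=\lambda d\,(1+O(\theta))$ and $t|d\,\Phi_x|\lesssim w$. Hence
\[
t(\Phi_t+\chi\Phi_x)=\lambda(t\Phi_t+x\Phi_x)+(1-\lambda)\,tZ_k\Phi+O(\theta)w .
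\]
By Proposition \ref{pr:Phi}(ii)--(iii), $|tZ_k\Phi|\lesssim(|d|+t^{-\delta})w$. Since $(1-\lambda)|d|=\theta$, Proposition \ref{pr:Phi}(iv) gives \eqref{ZPsi}.

By \eqref{Qb}, the remainder in \eqref{ZPsi} contributes at most $(C\theta+o(1))N/t$. In view of \eqref{h1}, it remains to bound $2R-\lambda\alpha_jzQ$ from below on $\Omega\cap D_j$. We give two bounds.

First, view $R$ as a function of $(z,\eps)$, so that $\partial_zR=Q$ and $\partial_\eps R=n$. If $U$ is a pure power, Euler's identity reads $zQ+\eps n=2m_jR$. In general it holds up to $O(|z|+|\eps|)R$, by \eqref{Rsize}. By convexity of $U$ near $\omega_j$, we have $\eps n\ge R$. Since $(2m_j-1)\alpha_j=2+\alpha_j$, we obtain
\begin{equation}\label{first}
2R-\lambda\alpha_jzQ\ge-(\alpha_j+o(1))R .
\end{equation}
Second, Young's inequality and $R\gtrsim\eps^{2m_j}$ give $|zQ|\le R+Cw^{2m_j}$. Thus
\begin{equation}\label{second}
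2R-\lambda\alpha_jzQ\ge-Cw^{2m_j},\qquad \int_{\Omega\cap D_j}w^{2m_j}\lesssim t^{-1-2\alpha_j}.
\end{equation}
We use \eqref{first} if $\alpha_j<2\kappa/3$ and \eqref{second} otherwise. For $\kappa=2$, only the first case occurs. By Lemma \ref{le:coE},
\[
\int(\mathbf h_1+\mathbf h_2)\ge-\Big(1+\frac{2\kappa}3+C\theta+o(1)\Big)\frac\cE t-Ct^{-2-4\kappa/3},
\]
without the last term if $\kappa=2$. We now fix $\theta$ so that $C\theta\le\alpha/24$.

\emph{Estimate of $\mathbf h_3$.} This term is supported in the plateaus. Since $\Box=Z_k^2-2v_k\partial_xZ_k-\gamma_k^{-2}\partial_x^2$, we have
\begin{equation}\label{ell}
-\gamma_k^{-2}\Phi_{xx}+U'(\Phi)=\cR-Z_k^2\Phi+2v_k\partial_xZ_k\Phi .
\end{equation}
After integration by parts, $|\int\mathbf h_3|$ is bounded by $CN^{1/2}$ times the sum over $k$ of the $L^2$ norms, on the $k$-th plateau, of
\[
B+v_kA_x\quad\text{and}\quad \varrho\,\big(-\gamma_k^{-2}A_{xx}+U''(\Psi)A\big).
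\]
Where $\psi_k=1$, these two functions are
\[
\xi_k'(\partial_xZ_k\Phi)^\xi\quad\text{and}\quad \xi_k'\,\varrho\,\partial_x\big(\cR-Z_k^2\Phi+2v_k\partial_xZ_k\Phi\big)^\xi .
\]
By Proposition \ref{pr:Phi}(i) and (iii), both are $O(|\xi'|t^{-1-\delta}\varrho^{-1})$. In the transition zone of $\psi_k$, where $\varrho\asymp t$, both are $O(t^{-2}(|\xi'|+|\xi|/t))$. Since $|\xi'|\lesssim N^{1/2}$ and $\delta\le\frac12$,
\[
\Big|\int\mathbf h_3\Big|\lesssim t^{-1-\delta}N+t^{-5/2}|\xi|N^{1/2}.
\]
Gathering these estimates proves \eqref{var}.
\end{proof}

\begin{corollary}\label{co:imp}
Let $b\ge\frac32$ and $\Lambda\ge0$. Assume \eqref{forced}, \eqref{small} and
\[
N^{1/2}\le\Lambda t^{-b},\qquad \|f\|_{L^2}\le\Lambda t^{-b-3/2}
\]
on a time interval with right endpoint $T'$. Assume also that either $T'=+\infty$ and $\xi\to0$, or $(\phi,\phi_t)=(\Phi,\Phi_t)$ at $t=T'<\infty$. Then, on this interval,
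\[
|\xi|\le C\Lambda t^{1-b},\qquad N^{1/2}\le C\Lambda t^{-b-1/2},
\]
where $C$ does not depend on $\phi$, $\Lambda$ or the interval.
\end{corollary}
\begin{proof}
The first bound follows by integrating $|\xi'|\lesssim N^{1/2}$ from $T'$. Then \eqref{var} with $\kappa=2$ and Young's inequality give
\[
(t^{11/4}\cE)'\ge-C\Lambda^2t^{3/4-2b}.
\]
Since $2b\ge3$, the quantity $t^{11/4}\cE$ vanishes at $T'$ in both cases. Integrating on $[t,T')$ gives the second bound.
\end{proof}

\section{Construction of multi-kinks}\label{S6}
In this section we prove Theorem \ref{th:1}. For a large integer $n$, let $\phi_n$ be the solution of \eqref{eq} whose data at $t=n$ equal $(\Phi,\Phi_t)(n)$ on $I_n$. Outside $I_n$, we take $\partial_t\phi_n=0$. We let $\phi_n$ be affine on $Ln\le|x|\le2Ln$, and equal to $\omega_0$ or $\omega_K$ beyond. By Proposition \ref{pr:Phi}(ii)--(iii),
\[
E(\phi_n)\to\sum_k\gamma_kM_k .
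\]

Here $f=-\cR$, so $\|f\|_{L^2}\le\Lambda t^{-11/2}$ for a fixed $\Lambda$. Solve backwards in time, and suppose that \eqref{small} and $N^{1/2}\le\Lambda t^{-4}$ hold on $[t_1,n]$. Corollary \ref{co:imp} with $b=4$ and \eqref{norms} give $N^{1/2}\le C\Lambda t^{-9/2}$ and
\begin{equation}\label{unif}
\|\phi_n-\Phi\|_{L^\infty(I_t)}+\|\partial_{t,x}(\phi_n-\Phi)\|_{L^2(I_t)}\lesssim t^{-3}
\end{equation}
on $[t_1,n]$. If $t_1\ge T_1$, with $T_1$ large and independent of $n$, these bounds strictly improve the assumptions. By continuity, \eqref{unif} holds on $[T_1,n]$.

The energies are bounded, so a subsequence of $(\phi_n)$ converges locally uniformly to a solution $\phi_{\mathbf y}$ of \eqref{eq}. By lower semicontinuity, $\phi_{\mathbf y}$ satisfies \eqref{unif} for all $t\ge T_1$, and $E(\phi_{\mathbf y})\le\sum_k\gamma_kM_k$. By \eqref{unif} and Proposition \ref{pr:Phi}, the local convergence in Definition \ref{def} holds with $X_k=x_k$. It implies the reverse inequality for the energy. Thus $\phi_{\mathbf y}$ is a pure multi-kink. Finally, \eqref{ss} follows from \eqref{unif} and Proposition \ref{pr:Phi}(iv). \qed

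\section{Classification of multi-kinks}\label{S7}
In this section we prove Theorem \ref{th:2}. Let $\phi$ be a pure multi-kink satisfying \eqref{hyp}. Let $\mathbf y$ be given by Proposition \ref{pr:pre}, and let $\Phi$ be the corresponding approximate multi-kink. By Definition \ref{def} and \eqref{noen}, $\|\phi-\Phi\|_{L^\infty(I_t)}\to0$. Hence Section \ref{S5} applies for large $t$, with $f=-\cR$ and $\xi\to0$.

\subsection{First estimate on the relative energy}
We claim that
\begin{equation}\label{start}
\cE\lesssim t^{-1-\alpha}.
\end{equation}
Expanding the energy around $(\Psi,\Psi_1)$, we find
\[
\int_{I_t}(e-\chi p)=\int_{I_t}\big(\tfrac12\Psi_1^2+\tfrac12\Psi_x^2+\chi\Psi_1\Psi_x+U(\Psi)\big)+\mathcal L+\cE,
\]
where
\[
\mathcal L=\int(\Psi_1+\chi\Psi_x)(\eta+\chi\eps_x)+\int\big((1-\chi^2)\Psi_x\eps_x+U'(\Psi)\eps\big).
\]
The left-hand side is bounded above by \eqref{pre}. The first integrand on the right is non-negative, and we apply \eqref{bog} to it on each plateau. At the ends of the plateaus, $|W(\Psi)-W(\omega_j)|\lesssim t^{-1-2\alpha}$. So this integral is at least $\sum_kM_k/\gamma_k-Ct^{-1-2\alpha}$.

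To estimate $\mathcal L$, note first that $|\Psi_1+\chi\Psi_x|\lesssim t^{-1-\delta}$ on $I_t$. In the second integral, write $\eps=\sum_k\psi_k\eps+(1-\sum_k\psi_k)\eps$. On the support of the last piece, $|\Psi_x|+t|U'(\Psi)|\lesssim t^{-1-\delta}$. For $\psi_k\eps$, we integrate by parts and use \eqref{ell}, which gives
\[
\varrho\,|-\gamma_k^{-2}\Psi_{xx}+U'(\Psi)|\lesssim t^{-1-\delta}
\]
on the plateau. Hence $|\mathcal L|\lesssim t^{-1/2-\delta}N^{1/2}$. Since $2\delta=\alpha$ and $N\asymp\cE$, we obtain \eqref{start}.

\subsection{Improvement of the decay}
Suppose that $\cE\lesssim t^{-1-\kappa}$ for some $\kappa\in[\alpha,2]$. Since $\xi$ is bounded, \eqref{var} and Young's inequality give
\[
\big(t^{1+7\kappa/8}\cE\big)'\ge-Ct^{1+7\kappa/8}\big(t^{-2-4\kappa/3}+t^{-4}\big).
\]
Integrating on $[t,+\infty)$, we get $\cE\lesssim t^{-1-4\kappa/3}+t^{-3}$. Starting from \eqref{start}, after finitely many steps we reach $N\lesssim t^{-3}$.

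We then apply Corollary \ref{co:imp} successively with $b=\frac32,2,\dots,4$. By \eqref{norms},
\begin{equation}\label{close}
\|\phi-\Phi\|_{L^\infty(I_t)}+\|\partial_{t,x}(\phi-\Phi)\|_{L^2(I_t)}\lesssim t^{-3}.
\end{equation}
The solution $\phi_{\mathbf y}$ satisfies the same estimate, by Section \ref{S6}.

\subsection{Classification proof}
Set $D=\phi-\phi_{\mathbf y}$. The function $\tilde\phi=\Phi+D$ solves \eqref{forced} with
\[
f=U'(\Phi+D)-U'(\Phi)-U'(\phi_{\mathbf y}+D)+U'(\phi_{\mathbf y}).
\]
Thus $|f|\lesssim|\phi_{\mathbf y}-\Phi|\,|D|\lesssim t^{-3}|D|$.

Let $\xi$ and $N$ now refer to the decomposition of $\tilde\phi$. By \eqref{close}, $\xi\to0$ and $N^{1/2}\lesssim t^{-5/2}$. For $T$ large, define
\[
\Lambda=\sup_{t\ge T}t^2N(t)^{1/2}<\infty .
\]
By Lemma \ref{le:coE}, $|\xi|\lesssim\Lambda/t$ and $\|D\|_{L^2(I_t)}\lesssim\Lambda/t$ for $t\ge T$. Hence, for $T$ large,
\[
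\|f\|_{L^2}\le C\Lambda t^{-4}\le\Lambda t^{-7/2}.
\]
Corollary \ref{co:imp} with $b=2$ gives $\Lambda\le CT^{-1/2}\Lambda$. Therefore $\Lambda=0$ for $T$ large, and $\phi=\phi_{\mathbf y}$ in $\Gamma_L\cap\{t\ge T\}$.

Since $L>1$, every point of $\R\times\R$ lies in the backward domain of determinacy of $\{t\}\times I_t$ for some $t\ge T$. By finite speed of propagation, $\phi\equiv\phi_{\mathbf y}$. \qed

\end{document}
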